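\documentclass[final]{ws-procs9x6}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\Tr}{\mathrm{tr}\,}

\begin{document}

\title{Complete Moduli Stabilization in Brane Gas Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\address{}
\maketitle

\abstracts{
Gases of wrapped branes have been proposed as a way of fixing the dilaton
and the extra dimensions. For type II strings on $T^6$, gases are known
which fail to do so, with or without a dilaton potential, and others
which fix the dilaton and the six radii. We study all 70 moduli, using
the nonlinear equations of a flat expanding universe filled with an ideal
gas. If the gas contains only strings and branes of dimension at most
two, we prove that no solution settles down, for any non-negative dilaton
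potential. Without a potential, we give a necessary and sufficient
condition for a gas of half-BPS branes to stabilize every modulus. When
it holds, all initial conditions lead to the same point. The least number
of species which can meet this condition is exactly six: five never do,
six generic ones always do, and we give an explicit example made of
M5-branes.}

\section{Introduction}
\subsection{Dilaton Gravity on a Torus}\label{sec:setup}

The late stage of Brane Gas Cosmology (BGC)\cite{bv,abe} is described by
type IIA string theory on $T^6$, or M-theory on $T^7$, with three large
dimensions in which wrapped branes move as particles. In the
four-dimensional Einstein frame, with $8\pi G_N=1$, the action is
\be
S=\int d^4x\sqrt{-g}\left(\tfrac12R-\tfrac12|\partial x|^2-U(x)\right)
-\sum_{\rm particles}\int M(x)\,ds .
\label{eq:action}
\ee
The field $x$ takes values in the symmetric space
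$\cM=E_{7(7)}/(SU(8)/\mathbb{Z}_2)$, which is complete, simply connected
and non-positively curved.\cite{cj,op} Its 70 coordinates are the dilaton
$\phi$, the radion $\sigma$, 20 shape moduli and 48 axions. The volume of
$T^6$ in the ten-dimensional Einstein frame is $e^{6\sigma}$. A
string-frame term $-e^{-2\phi}V(\phi)$ therefore gives, up to
normalization,
\be
U=e^{-6\sigma}e^{\phi/2}V(\phi).
\label{eq:U}
\ee
We allow any smooth $V\geq0$.

Charges $Q$ lie in the ${\bf 56}$ of $E_{7(7)}$, and each point of $\cM$
defines a Euclidean norm on this space, with $|gQ|_{gx}=|Q|_x$. The
generators which fix $x$ are those antisymmetric in this norm. The
symmetric generators $h$ are the tangent vectors, with
$|h|^2=\Tr h^2/12$, and the geodesics through $x$ are the curves
$e^{-sh}x$. Every generator which is diagonalizable over $\R$ is
symmetric at some point. The half-BPS charges form the 28-dimensional
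cone of highest-weight vectors,\cite{fg} and their masses
are\cite{op}
\be
M(x)=|Q|_x .
\label{eq:mass}
\ee
They include momentum and winding modes, wrapped D-branes, NS5-branes,
Kaluza--Klein (KK) monopoles and all U-duals of these.

A \emph{species} consists of equal numbers of particles with charges
$\pm Q_i$, so that the gauge fields vanish on average. As usual in BGC,
the gas is ideal and homogeneous. It has $k\geq1$ massive species with
conserved comoving densities $N_i>0$. We allow any distributions
$dN_i(q)$ of comoving momentum with finite mean, and any amount
$E_r\geq0$ of radiation. For scale factor $a$, the comoving energy and
pressure are
\be
E=\sum_{i=1}^k\int dN_i(q)\sqrt{M_i^2+q^2/a^2}+\frac{E_r}{a},
\qquad P=-\frac a3\frac{\partial E}{\partial a}.
\ee
They obey $0\leq P\leq E/3$ and $E\geq W$, where
\be
W(x)=\sum_{i=1}^kN_iM_i(x)
\ee
is the rest energy. As $a\to\infty$ we have $E\to W$,
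$\nabla E\to\nabla W$ and $P\to0$, uniformly on compact subsets of $\cM$.

For a flat FRW metric with $H=\dot a/a>0$, the field equations are
\begin{align}
3H^2&=\tfrac12|\dot x|^2+U+a^{-3}E,\label{eq:fr}\\
D_t\dot x+3H\dot x&=-\nabla U-a^{-3}\nabla E,\label{eq:x}\\
\frac{d}{dt}(a^3H)&=a^3U+\tfrac12(E-P),\label{eq:H}
\end{align}
where $D_t$ is the covariant derivative on $\cM$. They imply
$\dot H\leq0$, $|\dot x|\leq\sqrt6H$ and $3H^2\geq W/a^3$, so every
solution exists and expands for all future time. Moreover $a\to\infty$.
Otherwise $x(t)$ would have finite length, which would bound $W$, and
hence $H$, away from zero.

\subsection{The Stabilization Problem}

Berndsen and Cline\cite{bc} perturbed a static background and concluded
that a string gas together with a dilaton potential cannot hold both
$\phi$ and $\sigma$ fixed. The runaway of the radion is also visible in
the effective potential of Battefeld and Watson.\cite{bw} Berndsen,
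Biswas and Cline\cite{bbc} showed that strings and D-branes by themselves
leave one combination of the two fields unfixed. They noted that
$p$-branes with $p>3$ can hold the radion if the dilaton is frozen, and
that with NS5-branes both fields can be held. Sano and Suzuki\cite{ss}
then fixed the dilaton and the six radii with twelve species. They raised
the problem of classifying the gases which work, and of including the
off-diagonal components of the metric.

Other studies have treated the shape of a two-torus at linear
order,\cite{kaya} or have used string states which become massless at
special radii.\cite{massless} These states can be combined with massless
D-string modes\cite{patil} or a gaugino condensate\cite{dfb} to fix the
dilaton, but they are absent from the type II spectrum on a torus.

We shall keep all 70 fields and make no linear approximation. We call a
gas \emph{stabilizing} if there is a point $x_*$ such that $x(t)\to x_*$
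for a non-empty open set of initial data $(x,\dot x,a)$.
Section~\ref{sec:nogo} turns the conclusion of Berndsen and Cline into a
theorem about all solutions and all $V\geq0$. Section~\ref{sec:crit}
solves the classification problem for half-BPS gases with $V=0$.
Sections~\ref{sec:five} and~\ref{sec:six} contain the main result, that
the smallest stabilizing gas of this kind has exactly six species.

\section{Moduli Stabilization}
\subsection{The Dilaton Potential}\label{sec:nogo}

The mass of a wrapped $p$-brane scales as $e^{(p-3)\sigma}$. The
${\bf 56}$ accordingly splits into eigenspaces of a generator $h_\sigma$,
with eigenvalues $p-3$:
\be
\begin{array}{c|cccccccc}
 &\text{mom.}&\text{D0}&\text{F1}&\text{D2}&\text{D4}&\text{NS5}&\text{D6}&\text{KK}\\ \hline
p&-1&0&1&2&4&5&6&7\\
\text{number}&6&1&6&15&15&6&1&6
\end{array}
\ee
Every point of $\cM$ can be written as $x=ny$, where $y$ has vanishing
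axions and $n$ belongs to the group of axion shifts. This group is
normalized by $e^{sh_\sigma}$, and it only adds components of lower $p$
to a charge.\cite{op} The mass is
\be
M^2=\sum_pe^{2(p-3)\sigma}\,\big|(n^{-1}Q)_p\big|^2 ,
\ee
where the norms on the right depend only on $\phi$ and the shape.

Suppose that no species carries charge with $p>2$, as the intersection
argument of BGC would suggest.\cite{abe,bbc} We may also include strings
with arbitrary momentum, winding and oscillator numbers, for which
$M^2-|Q|_x^2$ is a non-negative multiple of $e^{\phi/2-6\sigma}$. Every
term of every $M_i^2$ then falls at least as fast as $e^{-2\sigma}$, so
\be
\partial_\sigma W\leq-W .
\label{eq:slope}
\ee
This alone does not settle the dynamics, because the kinetic energy of
the axions pushes $\sigma$ the other way, and the dilaton may oscillate
indefinitely.

Assume that a solution converges to $x_\infty=n_\infty y_\infty$. Let $K$
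be the Killing field generating
$x\mapsto n_\infty e^{-sh_\sigma}n_\infty^{-1}x$. This flow increases
$\sigma$ by $s$ and preserves $\phi$, so $K\cdot\nabla U=-6U$ everywhere.
At $x_\infty$ it also preserves the axions and the shape, so
$K=\partial_\sigma$ there. By~(\ref{eq:slope}) and continuity,
$-K\cdot\nabla E\geq E/2$ at late times. Since $K$ is Killing,
eqs.~(\ref{eq:x}) and~(\ref{eq:H}) give
\be
\frac{d}{dt}\left(a^3K\cdot\dot x\right)=6a^3U-K\cdot\nabla E
\geq\frac{d}{dt}(a^3H).
\ee
Now $a^3H\geq(a^3W/3)^{1/2}\to\infty$, so eventually
$K\cdot\dot x\geq H/2$. Choose a smooth function $f$ whose gradient at
$x_\infty$ is $K$. Because $|\dot x|\leq\sqrt6H$, we have
$\dot f\geq H/4$ at late times. Then $f$ diverges with $\ln a$, which
contradicts convergence.

\medskip\noindent{\bf Result 1.} \emph{For a gas of strings, momentum
modes, D0-branes, D2-branes and their half-BPS bound states, and for any
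smooth $V(\phi)\geq0$, there is no expanding solution on which the moduli
converge.}
\medskip

The restriction on $p$ is sharp. On a rectangular torus with vanishing
axions, a D2-brane and the D4-brane on the complementary cycle have
opposite values of $\nabla\ln M$. Equal energies of the two, at rest,
give a solution with constant moduli at any zero of $V$.

Result 1 does not rely on the linear analysis of Berndsen and
Cline,\cite{bc} which appears to be inconclusive. For $V''=1$ and
$dP_\nu/d\nu=-2$, their final eigenvalue formula gives
$\omega^2=1\pm\sqrt3/2$, so both modes oscillate. The obstruction in that
background is instead the constraint $E=-V=0$, which a gas of positive
energy cannot satisfy.

\subsection{The Stability Criterion}\label{sec:crit}

From now on $V=0$ and all species are half-BPS. Along a geodesic we have
$M(s)=|e^{sh}Q|_x$, and therefore
\be
\frac{d^2M}{ds^2}\bigg|_{s=0}
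=\frac{2|hQ|^2}{|Q|}-\frac{\langle Q,hQ\rangle^2}{|Q|^3}
\geq\frac{|hQ|^2}{|Q|}.
\label{eq:hess}
\ee
Thus $W$ is convex, and every critical point is a global minimum. The
second derivative of $W$ along $h$ vanishes only if $hQ_i=0$ for all $i$.
We shall compare four conditions:
\begin{itemize}
\item[(a)] The gas is stabilizing.
\item[(b)] There is no generator $h\neq0$, diagonalizable over $\R$, such
that every $Q_i$ is a sum of eigenvectors of $h$ with eigenvalues
$\leq0$.
\item[(c)] $W(x)\to\infty$ as $x$ leaves every compact subset of $\cM$.
\item[(d)] All expanding solutions converge to one and the same point.
\end{itemize}
The convexity, and the relation between (b) and (c), are standard ideas
of invariant theory.\cite{kn} Our treatment of the dynamics builds on the
attractor mechanism of Damour, Nordtvedt and Polyakov.\cite{dnp}

If (b) fails, then all the $e^{sh}Q_i$ stay bounded as $s\to\infty$, so
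$W$ is bounded on a geodesic ray and (c) fails. Conversely, if (c) fails,
some set $\{W\leq{\rm const}\}$ is closed, convex and unbounded. It
contains a geodesic ray from each of its points, obtained as a limit of
longer and longer segments. The generator of this ray violates (b). Hence
(b) and (c) are equivalent. When they hold, $W$ is strictly convex
by~(\ref{eq:hess}) and has exactly one critical point $x_*$.

For the dynamics, let a prime denote the derivative with respect to
$\tau=\ln a$, and put $F=3a^3H^2$. Equations
(\ref{eq:fr})--(\ref{eq:H}) give
\begin{align}
F&\geq E\geq W,\qquad F'=-\tfrac12F|x'|^2-3P,\label{eq:F}\\
D_\tau x'&=-\frac3F\left[\tfrac12(E-P)\,x'+\nabla E\right].\label{eq:xp}
\end{align}
Consider a solution which stays in a compact set. Then $F$ decreases to a
positive limit $F_\infty$, and $\int|x'|^2d\tau$ is finite. Since $x'$
and $D_\tau x'$ are bounded, it follows that $x'\to0$, and so
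$D_\tau x'+3\nabla W/F_\infty\to0$. The solution spends whole e-folds, at
arbitrarily late times, arbitrarily close to each of its limit points. If
$\nabla W$ were nonzero at such a point, $x'$ would change by a fixed
amount during each of these e-folds, which is impossible. Every limit
point of a bounded solution is therefore a critical point of $W$.

If (c) holds, the bound $W\leq F\leq F_{\rm initial}$ confines every
solution to a compact set, so $x\to x_*$. This proves (d), and (d)
clearly implies (a).

Finally, assume (a), so that the common limit $x_*$ is a minimum of $W$.
If (c) failed, there would be a ray from $x_*$ on which $W$ is bounded. A
convex function which is bounded on a ray and minimal at its origin is
constant, so the generator $h$ of the ray would annihilate every $Q_i$.
Then $e^{sh}$ would map solutions to solutions. For small $s$ it keeps a
given initial datum inside the open set but moves the limit away from
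$x_*$, a contradiction.

\medskip\noindent{\bf Result 2.} \emph{For a half-BPS gas with $V=0$,
conditions {\rm(a)--(d)} are equivalent.}
\medskip

Whether a gas is stabilizing thus depends only on which charges are
present. The abundances $N_i$ determine the position of $x_*$. Since
$F\to W(x_*)$, the large dimensions approach the dust law
$a\propto t^{2/3}$. The last step of the proof also provides a test which
we shall need: \emph{if $W$ has a critical point, and no nonzero generator
annihilates all the charges, then the gas is stabilizing.}

Condition (b) extends the two-field criterion of Berndsen, Biswas and
Cline.\cite{bbc} Their no-go result corresponds to the generator of the
four-dimensional dilaton. Its eigenvalue is $-1$ on momentum and winding,
$0$ on D-branes, and $+1$ on NS5-branes and KK monopoles.

\subsection{Five Species}\label{sec:five}

We now show that any five half-BPS charges have a non-compact symmetry
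in common. Gases with fewer species are covered by repeating a charge.

Let $\fJ$ be the Jordan algebra of Hermitian $3\times3$ matrices over the
split octonions, with cubic norm $\det A$ and adjugate $A^\#$. We use the
following known facts,\cite{fg,jordan,spin} in which groups are named up
to local isomorphism.
\begin{itemize}
\item[(i)] One has ${\bf 56}=\R\oplus\fJ\oplus\fJ\oplus\R$. Up to scale,
every half-BPS charge is $E_{7(7)}$-equivalent to $Q_\infty=(0,0,0,1)$,
and those with nonzero first entry are $Q(A)=(1,A,A^\#,\det A)$. The
stabilizer of $Q_\infty$ contains the translations of $A$, and the group
$E_{6(6)}$ of linear maps preserving $\det A$.
\item[(ii)] If $\det A\neq0$, then $A$ is $E_{6(6)}$-equivalent to a
multiple of the unit matrix, whose stabilizer is
$F_{4(4)}={\rm Aut}\,\fJ$.
\item[(iii)] A primitive idempotent $c\in\fJ$ has stabilizer $Spin(5,4)$
in $F_{4(4)}$. Under this group
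$\fJ={\bf1}+{\bf1}+{\bf9}+{\bf16}$, where the ${\bf16}$ is the
eigenspace $c\circ A=A/2$.
\item[(iv)] A non-null spinor in the ${\bf16}$ has stabilizer
$Spin(4,3)$, under which ${\bf9}={\bf1}+{\bf8}$, the ${\bf8}$ being the
spinor. A non-null element of the ${\bf8}$ has stabilizer $G_{2(2)}$,
under which ${\bf8}={\bf1}+{\bf7}$. A non-null element of the ${\bf7}$
has stabilizer $SL(3,\R)$ or $SU(2,1)$, according to the sign of its
norm.
\end{itemize}
Reductions of this kind are familiar from multi-centered black
holes.\cite{two} What matters here is that the compact form $SU(3)$ does
not occur at the end of the chain.

The scale of a charge does not affect its stabilizer. Using (i), set
$Q_1=Q_\infty$. After an arbitrarily small perturbation, the other
charges are $Q(A_2),\dots,Q(A_5)$, and a translation sets $A_2=0$. After
another small perturbation, (ii) makes $A_3$ a multiple of the unit. The
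first three charges are now fixed by $F_{4(4)}$.

Perturb $A_4$ so that its characteristic cubic has distinct roots. One
root $\lambda$ is real, and its spectral projector is a primitive
idempotent $c$ with $c\circ A_4=\lambda c$. Hence $A_4$ has no component
in the ${\bf16}$. Apart from singlets of $Spin(5,4)$, the remaining data
are a vector $v$ from $A_4$, and a vector $w$ and a spinor $\psi$ from
$A_5$. By further small perturbations we make non-null, in turn, $\psi$,
the part of $v$ in the ${\bf8}$, and the part of $w$ in the ${\bf7}$. By
(iv), all five charges are then fixed by $SL(3,\R)$ or $SU(2,1)$.

These groups have five and four non-compact generators, respectively. So
for a dense set of five-tuples there is a four-dimensional space of
generators $\xi$ obeying
\be
\xi Q_1=\dots=\xi Q_5=0,\qquad\Tr\xi^2\geq0 .
\label{eq:four}
\ee
Both conditions are closed, and the Grassmannian of four-dimensional
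subspaces is compact. Such a space therefore exists for \emph{every}
five-tuple. A nonzero generator which fixes a point of $\cM$ is
antisymmetric and has $\Tr\xi^2<0$. The generators~(\ref{eq:four})
consequently give four independent directions at every point, and their
flows preserve $W$.

With five or fewer species, then, $W$ either has no minimum, in which
case every solution is unbounded, or has at least four exactly flat
directions at each minimum. In neither case is the gas stabilizing.

\subsection{Six Species}\label{sec:six}

To construct a stabilizing gas we use the $SL(8,\R)$
decomposition\cite{cj}
\be
\mathfrak{e}_{7(7)}=\mathfrak{sl}(8,\R)\oplus\Lambda^4\R^8,\qquad
{\bf56}=\Lambda^2\R^8\oplus\Lambda^6\R^8 .
\ee
A generator $\xi=\zeta+\Phi$ sends $Z\in\Lambda^2\R^8$ to
$\zeta Z+\Phi\wedge Z$. A Euclidean metric on $\R^8$, up to scale,
defines a point of $\cM$ at which the two summands of the ${\bf56}$ are
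orthogonal. Each plane $L\subset\R^8$ defines a half-BPS charge up to
scale, namely the wedge product of two vectors spanning it.

Write $\R^8=\R^4\otimes\R^2$. In the second factor, choose unit vectors
$m_1,m_2,m_3$ with zero sum. In $\R^4=\R^2\oplus\R^2$, let
$\Gamma(T)=\{(u,Tu)\}$ be the graph of a $2\times2$ matrix, and let
$\Gamma(\infty)=\{(0,u)\}$. Our six planes are
\be
\begin{array}{lll}
L_1=\Gamma(0)\otimes m_1,\ &L_3=\Gamma(1)\otimes m_2,\ &L_5=\Gamma(T)\otimes m_3,\\[2pt]
L_2=\Gamma(\infty)\otimes m_1,\ &L_4=\Gamma(-1)\otimes m_2,\ &L_6=\Gamma(\tilde T)\otimes m_3,
\end{array}
\label{eq:planes}
\ee
where
\be
T=\begin{pmatrix}1&1\\-1&0\end{pmatrix},\qquad
\tilde T=-(T^{-1})^{t}=\begin{pmatrix}0&-1\\1&-1\end{pmatrix}.
\ee
As a lattice basis, take the standard bases $e_1,\dots,e_4$ of
$\R^4\otimes m_1$ and $e_5,\dots,e_8$ of $\R^4\otimes m_2$. With
$f_b=e_b+e_{b+4}$, the charges are
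\be
\begin{array}{ll}
Z_1=e_1\wedge e_2,&Z_2=e_3\wedge e_4,\\[2pt]
Z_3=(e_5+e_7)\wedge(e_6+e_8),&Z_4=(e_5-e_7)\wedge(e_6-e_8),\\[2pt]
Z_5=(f_1+f_3-f_4)\wedge(f_2+f_3),\ &Z_6=(f_1+f_4)\wedge(f_2-f_3-f_4).
\end{array}
\label{eq:charges}
\ee
All their components are $0$ or $\pm1$. In M-theory on $T^7$,
$e_b\wedge e_d$ with $b,d\leq7$ is an M5-brane transverse to directions
$b$ and $d$, while $e_b\wedge e_8$ is a unit of momentum along
$b$.\cite{op} Each $Z_i$ is thus a wrapped M5-brane, either at rest or
carrying internal momentum transverse to itself.

We first find a critical point. Let $x_0$ be defined by the product
metric on $\R^4\otimes\R^2$, and choose the abundances so that
$N_iM_i(x_0)=1$. The two planes in each column of~(\ref{eq:planes}) are
orthogonal, and together they span $\R^4\otimes m_r$. The orthogonal
projectors $\Pi_i$ onto the $L_i$ therefore satisfy
\be
\sum_{i=1}^6\Pi_i=1\otimes\sum_{r=1}^3m_rm_r^{t}=\tfrac32\cdot1 .
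\ee
For any generator $\xi=\zeta+\Phi$ it follows that
\be
\sum_{i=1}^6\frac{\langle Z_i,\xi Z_i\rangle}{|Z_i|^2}
=\sum_{i=1}^6\Tr(\zeta\Pi_i)=\tfrac32\Tr\zeta=0 .
\label{eq:moment}
\ee
For symmetric $\xi$ the left side is the derivative of $W$, so $x_0$ is
critical.

Next, suppose that $\xi$ annihilates all six charges. Then $\zeta Z_i=0$
and $\Phi\wedge Z_i=0$ separately. In the decomposition
$\R^8=L_1\oplus\dots\oplus L_4$, the plane $L_5$ consists of the vectors
\be
\left(u,\ Tu,\ \tfrac12(1+T)u,\ \tfrac12(1-T)u\right),
\ee
and $L_6$ has the same form with $\tilde T$ in place of $T$. All these
matrices are invertible, since $T$ and $\tilde T$ have no real
eigenvalues. We can thus change basis in each $L_j$ so that
\be
L_5=\{(u,u,u,u)\},\qquad L_6=\{(u,C_2u,C_3u,C_4u)\}.
\ee
Here $C_2=T^{-1}\tilde T$ and $C_4=(1-T)^{-1}(1-\tilde T)$, that is,
\be
C_2=\begin{pmatrix}-1&1\\1&-2\end{pmatrix},\quad
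C_4=\begin{pmatrix}0&3\\-1&-1\end{pmatrix},\quad
[C_2,C_4]=\begin{pmatrix}-4&2\\2&4\end{pmatrix}.
\label{eq:comm}
\ee
The commutator is invertible.

The condition $\zeta Z_i=0$ says that $\zeta$ preserves $L_i$ and is
traceless on it. For $i\leq4$ this makes $\zeta$ block diagonal. For
$i=5$ it makes the four blocks equal, and for $i=6$ it makes the common
block commute with $C_2$ and $C_4$. The matrices commuting with a
non-scalar $2\times2$ matrix commute with one another, which $C_2$ and
$C_4$ do not. The block is therefore scalar and traceless, and $\zeta=0$.

The conditions $\Phi\wedge Z_j=0$ for $j\leq4$ force every monomial of
$\Phi$ to contain a vector from each $L_j$. Hence
$\Phi\in L_1\otimes L_2\otimes L_3\otimes L_4$, a tensor with four
two-valued indices. The component of $\Phi\wedge Z_5$ which contains
$Z_j\wedge Z_l$ is, up to a nonzero factor, the contraction of indices
$j$ and $l$ of $\Phi$ with the antisymmetric symbol. So
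$\Phi\wedge Z_5=0$ says that $\Phi$ is totally symmetric. In the same
way, $\Phi\wedge Z_6=0$ says that
$(1\otimes C_2^{-1}\otimes C_3^{-1}\otimes C_4^{-1})\Phi$ is totally
symmetric.

Write $C^{(l)}$ for a matrix acting on index $l$. The symmetry of both
tensors in indices $1$ and $j$ gives $C_j^{(1)}\Phi=C_j^{(j)}\Phi$.
Since $\Phi$ is totally symmetric, $C_j^{(l)}\Phi$ is then independent of
$l$. Matrices acting on different indices commute, so
\be
C_2^{(1)}C_4^{(1)}\Phi=C_2^{(2)}C_4^{(3)}\Phi=C_4^{(1)}C_2^{(1)}\Phi .
\ee
By~(\ref{eq:comm}), $\Phi=0$. The test of Section~\ref{sec:crit} now
shows that the gas~(\ref{eq:charges}) is stabilizing, and by Result 2 it
remains so for all positive abundances.

This behaviour is generic. Rescale the $Z_i$ to unit norm at $x_0$.
Equation~(\ref{eq:moment}) extends linearly to complex $\xi$, so the norm
of the six-tuple is stationary along its $E_7(\mathbb{C})$ orbit. Such an
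orbit is closed, by the Kempf--Ness theorem.\cite{kn} Its stabilizer is
finite, since we have shown that the Lie algebra of the stabilizer
vanishes. In a representation of a complex reductive group, the points
with closed orbit and finite stabilizer form a Zariski-open
set.\cite{mfk} The complexified half-BPS cone is irreducible, so this set
contains all real half-BPS six-tuples outside an algebraic subset of
lower dimension. Each of these tuples satisfies (b). Otherwise
$\lim_{s\to\infty}e^{sh}(Q_1,\dots,Q_6)$ would be a point of the same
orbit with an infinite stabilizer. Together with
Section~\ref{sec:five}, this proves the main result.

\medskip\noindent{\bf Result 3.} \emph{With $V=0$, no gas of five or
fewer half-BPS species is stabilizing. Six generic half-BPS species, and
in particular the M5-branes~{\rm(\ref{eq:charges})}, stabilize all 70
moduli. They do so for any positive abundances and from any expanding
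initial condition.}
\medskip

The attractor can be placed at weak coupling and large volume. An element
$g\in SL(8,\mathbb{Q})$ takes the $Z_i$ to rational charges, which can be
rescaled to primitive integer ones. If the $N_i$ are rescaled inversely,
the attractor is $gx_0$. These points are dense in $SL(8,\R)/SO(8)$,
which contains every flat metric on $T^7$.

\subsection{Masses of the Moduli}

At late times, small perturbations about the attractor
obey~(\ref{eq:xp}) in the form
\be
\delta x''+\frac32\,\delta x'+\frac{{\bf m}^2}{H^2}\,\delta x=0,\qquad
\frac{{\bf m}^2}{H^2}=\frac{3\,{\rm Hess}\,W}{W}\bigg|_{x_*}.
\ee
The isotropy group of $x_*$ is transitive on half-BPS directions. To find
the Hessian of a single mass, we may therefore take $Q$ to be a weight
vector for a Cartan subalgebra of symmetric generators. Its weight
$\alpha$ has $|\alpha|^2=3/2$, because $56|\alpha|^2=7\cdot12$. Along the
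Cartan subalgebra, eq.~(\ref{eq:hess}) gives $\alpha(h)^2M$.

The other 63 directions are $E_\beta+E_{-\beta}$, one for each positive
root $\beta$, and they have squared length 2. The 36 with $\beta$
orthogonal to $\alpha$ annihilate $Q$. The other 27 send $Q$ to mutually
orthogonal weight vectors of the same norm, and eq.~(\ref{eq:hess}) gives
$2M$. The eigenvalues of $({\rm Hess}\,M)/M$ are thus $3/2$, $1$ and $0$,
with multiplicities 1, 27 and 42. (That their sum is constant is the
known Laplace equation for half-BPS masses.\cite{op2}) Summing over
species, we find for every stabilizing gas
\be
0<m_A^2\leq\frac92H^2,\qquad\sum_{A=1}^{70}m_A^2=\frac{171}{2}H^2 .
\label{eq:sum}
\ee

\section{Conclusions}

The difficulty which Berndsen and Cline identified\cite{bc} persists in
an expanding universe, with all moduli active and without linearization.
If only strings and branes with $p\leq2$ survive, then no non-negative
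dilaton potential allows the moduli to converge.

Once heavier branes are admitted, no potential is needed. The earlier
examples with two or seven fields\cite{bbc,ss} extend to the whole moduli
space, and condition (b) identifies all the half-BPS gases which work.
Each of them has a global attractor. The smallest have six species,
because five charges always share a non-compact symmetry.

These statements concern the homogeneous ideal-gas
model~(\ref{eq:action}). We have not addressed the production or
annihilation of the branes, nor classified the gases which work when
$V\neq0$. Equation~(\ref{eq:sum}) also limits what the mechanism can
achieve, since no choice of half-BPS species raises a modulus mass above
$3H/\sqrt2$. A brane gas can select the values of all the moduli,
independently of where they start. Suppressing the long-range forces
which they mediate still requires another ingredient.

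\end{document}
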